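\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Classification of stable weighted minimal surfaces]
{A short proof of the classification of stable weighted minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chai and Sun classified the stable weighted minimal surfaces in
3-manifolds of non-negative spectral scalar curvature. We give a short
proof of their theorem, and of its Ricci curvature version, in the full
range of parameters. One pointwise identity exhibits a conformal metric
of non-negative curvature on the surface, and a Riccati inequality along
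one geodesic shows that this metric is complete. This replaces the
inverse spectral theory of B\'erard--Castillon. Examples show that the
ranges in the scalar curvature theorem are sharp.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Schoen--Yau \cite{SY}, stable minimal surfaces have
been a basic tool for studying 3-manifolds of non-negative scalar
curvature. Fischer-Colbrie--Schoen \cite{FCS} determined the conformal
types of such surfaces, and Cai--Galloway \cite{CaG} proved that the
manifold splits near an area-minimizing torus. Chai--Sun \cite{CS}
recently extended both results to the following weaker curvature
condition.

\begin{definition}
Fix $\gamma\geqslant0$ and a positive function $u$ on a Riemannian
manifold $(M,g)$. The spectral scalar curvature is the function
\[ S=-\gamma u^{-1}\Delta_g u+\tfrac12R_g . \]
\end{definition}

All data are smooth. Surfaces are immersed, connected and without
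boundary, and as in \cite{CS} they come with a global unit normal. The
symbol $\Ric_g$ without arguments denotes the lowest eigenvalue of the
Ricci tensor.

\subsection{Weighted minimal surfaces}

\begin{definition}
A surface $\Sigma\subset M^3$ is weighted minimal if it is critical for
$\mathcal A_u(\Sigma)=\int_\Sigma u^\gamma$ under compactly supported
variations. It is stable if, in addition, the second variation of
$\mathcal A_u$ is non-negative.
\end{definition}

Our subject is the classification theorem \cite[Theorem 1.4]{CS}, the
first main result of that paper.

\begin{theorem}[Chai--Sun]\label{thm main}
Suppose that $0\leqslant\gamma<4$ and $S\geqslant0$ on $(M^3,g)$. Every
complete, oriented, stable weighted minimal surface $\Sigma$ in $M$
satisfies the following.
\begin{enumerate}[(a)]
\item If $\Sigma$ is compact, it is a sphere or a flat torus. If it is a
torus and minimizes $\mathcal A_u$, then $M$ splits locally: in normal
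coordinates around $\Sigma$, we have $g=\mathrm dt^2+g|_\Sigma$ and
$u^\gamma$ is constant.
\item If $\Sigma$ is non-compact and $\gamma<3$, then either it is
conformal to $\mathbb C$ or it is a flat cylinder.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not need $M$ to be complete, and in (a) we compare $\Sigma$ only
with nearby graphs. Neither bound on $\gamma$ can be relaxed, see
Appendix \ref{app}.
\end{remark}

The proof goes as follows. The functional $\mathcal A_u$ is the area of
the metric $u^\gamma g$. Stability gives a positive supersolution $\rho$
of the Jacobi operator of this metric, and Lemma \ref{lm identity} shows
that $f=\log(\rho u^{\gamma/2})$ satisfies
\[ K-\Delta f\geqslant(1-\tfrac\gamma4)|\nabla f|^2 \]
on $\Sigma$, where $K$ is the Gauss curvature. Thus $e^{2f}g|_\Sigma$
has non-negative curvature. For (a), we integrate the underlying
identity over $\Sigma$ and over nearby tori. For (b), the key point is
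that $e^{2f}g|_\Sigma$ is \emph{complete} when $1-\gamma/4>1/4$ (Lemma
\ref{lm complete}). Only the classical theory of complete surfaces of
non-negative curvature is needed after that.

The same argument gives the companion result \cite[Theorem 1.6]{CS}.

\begin{theorem}[Chai--Sun]\label{thm ric}
Replace $S\geqslant0$ in Theorem \ref{thm main} by
$-\gamma u^{-1}\Delta_gu+2\Ric_g\geqslant0$. Then (a) holds for
$0\leqslant\gamma<4$, and (b) holds for $0\leqslant\gamma<\frac72$.
\end{theorem}

The band width estimates and global splitting theorems of \cite{CS} are
not reproved here.

\subsection{Earlier work}

In \cite{CS}, part (b) is deduced from the theorems of
B\'erard--Castillon \cite{BC} on the operator $-\Delta+bK$, $b>\frac14$,
which extend those of Kawai \cite{Kaw} and Castillon \cite{Cas}.
Espinar \cite{Esp} had used the same kind of reduction under a curvature
condition which covers $\gamma\leqslant\frac83$. The proof in \cite{BC}
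rests on Fiala's inequality for the length of geodesic circles beyond
the cut locus, as developed by Hartman and Shiohama--Tanaka, and on
tracking the Euler characteristics of large balls. The flatness of the
cylinder is a further step; it also follows from the spectral splitting
theorem \cite{APX}. Lemma \ref{lm complete} replaces all of this, and
yields the conformal type and the flatness together. It is the main
simplification.

The idea of proving that a metric of the form $e^{2f}g$ is complete is
due to Fischer-Colbrie \cite{FC}, whose argument covers the case $b=1$
of Lemma \ref{lm complete}. Higher dimensional versions are in
\cite{CMR,CMMR}. On closed surfaces, this metric and its curvature
inequality were studied by Xu \cite{Xu}. Comparison along conformal
geodesics goes back to Shen--Ye \cite{ShY}; see \cite{Wy,HW} for related
weighted Laplacian comparisons. We have not found the completeness
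statement for the whole range $b>\frac14$ in the literature.

For (a) we use the constant mean curvature foliation argument of
\cite{ACG,BBN}, as does \cite{CS}. Absorbing the weight into the metric
is a known device (see \cite{LLS,McC}), and appears in \cite{CS} for
other purposes. Here it reduces the differential inequality along the
foliation to $h'\leqslant0$, and no separate eigenvalue argument is
needed for flatness.

\medskip

In Section \ref{sec basics}, we prove the identity and the completeness
lemma.

In Section \ref{sec proofs}, we deduce Theorems \ref{thm main} and
\ref{thm ric}.

In Appendix \ref{app}, we give the examples.

\section{Basics of the conformal metrics}\label{sec basics}

On a surface, the symbols $\nabla$, $\Delta$, $K$ and the second
fundamental form $A$ refer to $g$. We write $\nabla_g$, $\Delta_g$ for
the ambient operators, and set
\[ w=\log u,\qquad a=1-\tfrac\gamma4>0,\qquad \tilde g=u^\gamma g . \]
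A tilde marks a quantity computed with $\tilde g$, whose norm is then
also taken in $\tilde g$.

\subsection{The Jacobi operator}

The conformal change formula in dimension three gives
\begin{equation}\label{eq scalar}
\tfrac12u^\gamma\tilde R
=\tfrac12R_g-\gamma\Delta_gw-\tfrac{\gamma^2}4|\nabla_gw|^2
=S+a\gamma|\nabla_gw|^2 .
\end{equation}
Under a variation of a surface with $\tilde g$-normal velocity
$\phi\tilde\nu$, the mean curvature $\tilde H$ has derivative $L\phi$,
where by the Gauss equation
\begin{equation}\label{eq L}
L=-\tilde\Delta-|\tilde A|^2-\widetilde{\Ric}(\tilde\nu,\tilde\nu)
=-\tilde\Delta+\tilde K-\tfrac12\bigl(\tilde R+|\tilde A|^2+\tilde H^2\bigr).
\end{equation}
Since $\mathcal A_u$ is the $\tilde g$-area, a stable weighted minimal
surface has $\tilde H=0$ and $L\geqslant0$ as a quadratic form. If it is
complete, then
\begin{equation}\label{eq rho}
L\rho\geqslant0\quad\text{for some function }\rho>0 .
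\end{equation}
In the compact case, take the first eigenfunction. Otherwise use
\cite[Theorem 1]{FCS}: on a complete non-compact manifold, an operator
$-\Delta+q$ with $q$ smooth which is non-negative on $C_c^\infty$
annihilates a positive function. This applies to $u^\gamma L$ on
$(\Sigma,g)$, which has the same quadratic form as $L$ on
$(\Sigma,\tilde g)$.

\begin{lemma}\label{lm identity}
Let $\rho$ be a positive function on any surface in $M$, and put
\[ f=\log\rho+\tfrac\gamma2w,\qquad
   E=|\nabla\log\rho|^2+a\gamma|\nabla_gw|^2 . \]
Then $E\geqslant a|\nabla f|^2$, and
\begin{equation}\label{eq identity}
K-\Delta f
=S+u^\gamma\Bigl(\frac{L\rho}\rho+\tfrac12|\tilde A|^2
 +\tfrac12\tilde H^2\Bigr)+E .
\end{equation}
\end{lemma}

\begin{proof}
In dimension two, $u^\gamma\tilde\Delta=\Delta$ and
$u^\gamma\tilde K=K-\frac\gamma2\Delta w$. Hence
\[ u^\gamma\Bigl(-\frac{\tilde\Delta\rho}\rho+\tilde K\Bigr)
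   =K-\Delta f-|\nabla\log\rho|^2 , \]
and \eqref{eq identity} follows from \eqref{eq scalar} and \eqref{eq L}.
The inequality follows from $|\nabla_gw|\geqslant|\nabla w|$ and
\[ |\nabla\log\rho|^2+a\gamma|\nabla w|^2
   =a|\nabla f|^2+\tfrac\gamma4|\nabla\log\rho-2a\nabla w|^2 . \qedhere \]
\end{proof}

\subsection{Completeness}

This subsection is intrinsic to the surface.

\begin{lemma}\label{lm complete}
Let $(\Sigma,g)$ be a complete surface with a function $f$ such that
\begin{equation}\label{eq b}
K-\Delta f\geqslant b|\nabla f|^2\quad\text{for a constant }b>\tfrac14 .
\end{equation}
Then $\hat g=e^{2f}g$ is complete and has non-negative curvature.
\end{lemma}

\begin{proof}
The curvature is
$\hat K=e^{-2f}(K-\Delta f)\geqslant b|\mathrm df|_{\hat g}^2$. Suppose
that $\hat g$ is incomplete, so that some divergent curve from a point
$p$ has finite $\hat g$-length.

We first choose a geodesic in the usual way. Closed $g$-balls are
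compact, so there is a $\hat g$-shortest geodesic $c_j$ from $p$ to the
$g$-sphere of radius $j$ about $p$. Give it unit $\hat g$-speed. The
lengths $\ell_j$ increase to a finite limit, and along a subsequence
$c_j'(0)$ converges. Let $c:[0,\ell)\to\Sigma$ be the maximal
$\hat g$-geodesic with the limiting initial velocity. Since the
endpoints $c_j(\ell_j)$ diverge, $\ell\leqslant\lim\ell_j<\infty$. Thus
$c$ is minimizing, as a limit of the $c_j$, and it leaves every compact
set, being inextendible. So its $g$-length is infinite. Writing $f(s)$
for $f(c(s))$, we have
\begin{equation}\label{eq infinite}
\ell<\infty,\qquad\int_0^\ell e^{-f}\,\mathrm ds=\infty .
\end{equation}

Let $J$ solve $J''+\hat KJ=0$ along $c$, with $J(0)=0$ and $J'(0)=1$. As
$c$ is minimizing, $J>0$ on $(0,\ell)$, and there $k=J'/J$ satisfies
\[ -k'=k^2+\hat K\geqslant k^2+b(f')^2 . \]
If $k\geqslant0$ throughout, then
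$b\int_{\ell/2}^\ell(f')^2\leqslant k(\ell/2)$. By the Cauchy--Schwarz
inequality $f$ is bounded, which contradicts \eqref{eq infinite}.
Otherwise, since $k$ is non-increasing, $k<0$ on some interval
$[s_0,\ell)$. There
\[ \Bigl(\frac{e^{-f}}k\Bigr)'
   \geqslant e^{-f}\Bigl(1-\frac{f'}k+b\Bigl(\frac{f'}k\Bigr)^2\Bigr)
   \geqslant\Bigl(1-\frac1{4b}\Bigr)e^{-f} . \]
By \eqref{eq infinite}, the negative function $e^{-f}/k$ tends to
$+\infty$ as $s\to\ell$, which is absurd.
\end{proof}

We can now recover the part of \cite{Cas,BC} that is needed. To compare
the statements, note that \eqref{eq b} says
$(-\Delta+bK)e^{bf}\geqslant0$.

\begin{proposition}\label{prop type}
A complete, non-compact, oriented surface satisfying \eqref{eq b} is
conformal to $\mathbb C$ or is a flat cylinder.
\end{proposition}

\begin{proof}
By Lemma \ref{lm complete}, $\hat g$ is complete with
$\hat K\geqslant0$. The rest is classical. On the universal cover,
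Bishop's comparison theorem bounds the area of a $\hat g$-ball of radius
$R$ by $\pi R^2$. So the logarithmic cutoff which is $1$ on $B_R$ and
$0$ outside $B_{R^2}$ has Dirichlet energy $O(1/\log R)$. The energy is
conformally invariant, and on the unit disc the Poincar\'e inequality
forbids such cutoffs. By uniformization the cover is $\mathbb C$. Deck
transformations are holomorphic without fixed points, hence
translations. Being non-compact, $\Sigma$ is conformal to $\mathbb C$ or
to $\mathbb C/\mathbb Z$.

In the second case $(\Sigma,\hat g)$ has two ends, so it contains a
line. A complete manifold of non-negative Ricci curvature containing a
line splits off a factor $\mathbb R$ isometrically \cite{ChG}. Hence
$\hat K=0$, that is, $K=\Delta f$. By \eqref{eq b}, $f$ is constant, and
so $K=0$.
\end{proof}

\section{Proof of the classification}\label{sec proofs}

\subsection{Spectral scalar curvature case}

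The next lemma does not assume that the surface is minimal, so it also
applies to the leaves of a foliation.

\begin{lemma}\label{lm torus}
Assume $S\geqslant0$. A closed oriented surface with a function $\rho$
as in \eqref{eq rho} is a sphere or a torus. If it is a torus, then at
each of its points
\[ L\rho=0,\qquad\nabla\rho=0,\qquad\nabla_g(u^\gamma)=0,\qquad
   K=0,\qquad\tilde A=0 . \]
In particular $L1=0$, so $L=-\tilde\Delta$.
\end{lemma}

\begin{proof}
Each term on the right of \eqref{eq identity} is non-negative, and the
left side has integral $2\pi\chi$. So $\chi\geqslant0$, and on a torus
all these terms vanish. Then $f$ is constant, and \eqref{eq identity}
gives $K=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Choose $\rho$ as in \eqref{eq rho}. In case (b), Lemma \ref{lm identity}
gives \eqref{eq b} with $b=a$, and $a>\frac14$ because $\gamma<3$.
Proposition \ref{prop type} completes this case.

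In case (a), Lemma \ref{lm torus} gives everything except the splitting.
Let $\Sigma$ be a minimizing torus. We work on
$(-\varepsilon,\varepsilon)\times\Sigma$, pulling all data back by the
normal exponential map of $\tilde g$. Write $\tilde H(v)$ for the mean
curvature of the graph of a small function $v$, and $\bar v$ for the
$\tilde g$-average of $v$ over $\Sigma$. As $L=-\tilde\Delta$, the map
\[ F:C^{2,\alpha}(\Sigma)\times\mathbb R\to
   C^{0,\alpha}(\Sigma)\times\mathbb R,\qquad
   F(v,h)=(\tilde H(v)-h,\ \bar v), \]
defined near the origin, has the invertible derivative
$(v,h)\mapsto(-\tilde\Delta v-h,\bar v)$ there. For small $|t|$ put
$(v_t,h(t))=F^{-1}(0,t)$. Then $v_0=0$, $h(0)=0$ and
$\partial_tv_t|_{t=0}=1$. So the graphs $\Sigma_t$ of $v_t$, which are
smooth by elliptic regularity, foliate a neighborhood of $\Sigma$ with
normal speed $\rho_t>0$. The leaf $\Sigma_t$ has constant mean curvature
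$h(t)$, and therefore
\[ L\rho_t=h'(t)\ \text{ on }\Sigma_t,\qquad
   \frac{\mathrm d}{\mathrm dt}\mathcal A_u(\Sigma_t)
   =h(t)\int_{\Sigma_t}\rho_tu^\gamma . \]

Lemma \ref{lm torus}, applied to the torus $\Sigma_t$, excludes
$h'(t)>0$. Thus $h'\leqslant0$, so $th(t)\leqslant0$ and
$\mathcal A_u(\Sigma_t)\leqslant\mathcal A_u(\Sigma)$. Since $\Sigma$ is
minimizing, $\mathcal A_u(\Sigma_t)$ is constant and $h\equiv0$.

Now Lemma \ref{lm torus} applies to every leaf. It shows that $u^\gamma$
is constant on the foliated region, that $\rho_t$ depends only on $t$,
and that $\tilde A=0$. Identify the leaves along their orthogonal
trajectories. The induced metrics have $t$-derivative
$2\rho_t\tilde A=0$, so
$\tilde g=\rho_t^2\,\mathrm dt^2+\tilde g|_\Sigma$. As $g$ is a constant
multiple of $\tilde g$, reparametrizing $t$ gives the splitting.
\end{proof}

\subsection{Spectral Ricci curvature case}

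\begin{proof}[Proof of Theorem \ref{thm ric}]
Let $e_1,e_2$ be a $g$-orthonormal frame tangent to a surface, and let
$A^\circ$ be the trace-free part of $A$. By the Gauss equation,
\[ \tfrac12R_g=\Ric_g(e_1,e_1)+\Ric_g(e_2,e_2)-K+\det A
   \geqslant2\Ric_g-K-\tfrac12|A^\circ|^2 . \]
Conformal invariance gives
$|A^\circ|^2=u^\gamma|\tilde A^\circ|^2\leqslant u^\gamma|\tilde A|^2$.
So the hypothesis implies $S+\frac12u^\gamma|\tilde A|^2\geqslant-K$, and
\eqref{eq identity} yields
\begin{equation}\label{eq ric}
2K-\Delta f\geqslant u^\gamma\frac{L\rho}\rho+E .
\end{equation}

For (b), this says that $f/2$ satisfies \eqref{eq b} with $b=2a$, which
exceeds $\frac14$ when $\gamma<\frac72$. Apply Proposition
\ref{prop type}.

For (a), integrate \eqref{eq ric} over a closed oriented surface
satisfying \eqref{eq rho}. We get $\chi\geqslant0$, and on a torus
$L\rho=E=0$. Then $f$ is constant, so $K\geqslant0$ by \eqref{eq ric},
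and $K=0$ by Gauss--Bonnet. These are all the conclusions of Lemma
\ref{lm torus} except $\tilde A=0$, which was used only in the last
paragraph of the preceding proof. At that stage $u^\gamma$ is constant
on the foliated region, so the hypothesis gives
$\widetilde{\Ric}\geqslant0$ there. Hence $L1=0$ and \eqref{eq L} force
$\tilde A=0$ on each leaf, and the splitting follows as before.
\end{proof}

\appendix

\section{Sharpness of the ranges}\label{app}

\subsection{The bound $\gamma<3$}

Take the hyperbolic metric $g=x_3^{-2}|\mathrm dx|^2$ on $\{x_3>0\}$,
and $u=x_3$. Then $R_g=-6$ and $\Delta_gu=-u$, so $S=\gamma-3$. The
orthogonal projection onto $\Sigma=\{x_1=0\}$ is $1$-Lipschitz for
$\tilde g=x_3^{\gamma-2}|\mathrm dx|^2$. Hence $\Sigma$ minimizes
$\mathcal A_u$ under compactly supported variations, and is stable. But
$(\Sigma,g)$ is the hyperbolic plane. So Theorem \ref{thm main} (b)
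fails for every $\gamma\geqslant3$.

\subsection{The bound $\gamma<4$}

Let $g_0$ be the standard flat metric on $T^3$. Take $\gamma=4$ and
$g=u^{-4}g_0$. Formula \eqref{eq scalar} remains valid with $a=0$, and
gives $S=0$. A coordinate torus minimizes $\mathcal A_u$ in its homology
class, but it is not flat for $g$ unless $u$ is constant on it. So
Theorem \ref{thm main} (a) fails for $\gamma=4$.

\end{document}
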